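\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\et}{\mathrm{\acute{e}t}}
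\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\title{The semistable comparison theorem via proper covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Fontaine--Jannsen conjecture $C_\st$ in the integral form stated by Bhatt: there is a comparison map over $\widehat{A_\st}$ with a two-sided inverse up to $\beta^d$. The map evaluates crystalline cohomology on Fontaine's thickenings of covers that have all $p$-th roots. Its one substantial geometric input is semistable reduction for curves. The inverse comes from an explicit polynomial in Chern classes.
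\end{abstract}
\maketitle

\section{Introduction}

This paper simplifies the proof of the main theorem of Bhatt's paper \cite[Theorem 10.17]{Bh1}. The problem is recalled in \S\ref{ss:bg}, the argument is summarised in \S\ref{ss:results}, and its sources are discussed in \S\ref{ss:history}.

\subsection{Background}\label{ss:bg}
Let $X$ be a proper smooth variety over a $p$-adic field $K$, with a semistable model $\calX$. The conjecture $C_\st$ compares the log crystalline cohomology of $\calX$ with the $p$-adic \'etale cohomology of $X_{\overline K}$. There are two tasks: to construct a map, and to invert it.

Beilinson \cite{Be1,Be2} and Bhatt \cite{Bh1} construct the map by showing that de Rham cohomology modulo $p^n$ is constant locally in the $h$-topology. For this they keep their covers log smooth by de Jong's alterations, filter de Rham cohomology (in the crystalline case by the Cartier isomorphism), and kill the graded pieces by the $p$-divisibility theorem of \cite{Bh2}. They invert the map using Poincar\'e duality in both theories and compatibility with Gysin maps.

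\subsection{Results}\label{ss:results}
The notation in the following statement is recalled in \S\ref{ss:notation}. In particular, $R$ is the completed pd-envelope of $W[x]\to\calO_K$, and $\beta$ is Fontaine's $2\pi i$.

\begin{theorem*}[see Theorem \ref{thm:main} and Corollary \ref{cor:cst}]
Let $\calX$ be a proper semistable $\calO_K$-scheme with $\calO(\calX)=\calO_K$, and with generic fibre $X$ of dimension $d$. There is an $\widehat{A_\st}$-linear map
\[ \rho:\RG_\crys(\calX/R)\otimes_R\widehat{A_\st}\longrightarrow \RG_\et(X_{\overline K},\Z_p)\otimes_{\Z_p}\widehat{A_\st} \]
compatible with products, filtrations, Galois actions, Frobenius, monodromy and Chern classes, and a map $\psi$ in the other direction with $\rho\psi=\beta^d$ and $\psi\rho=\beta^d$. Consequently $C_\st$ and $C_\crys$ hold.
\end{theorem*}

The proof differs from those just described in three ways.
\begin{enumerate}
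\item We do not keep the covers log smooth. Instead we pass to covers on which functions have $p$-th roots. Such a cover has a canonical pd-thickening, and we evaluate crystalline cohomology on it. The Poincar\'e lemma then becomes a statement about $\calO/p$ alone, with no differential forms in it.
\item We prove that statement from scratch on Riemann--Zariski spaces. There the induction on dimension is a stalk computation, and one is left with a curve over a valuation ring.
\item On the blow-up of the diagonal, the class of the diagonal is a polynomial in Chern classes. So $\rho$ preserves it once $\rho$ preserves $c_1$. This class defines $\psi$ and gives both identities.
\end{enumerate}
Thus the proof uses no derived de Rham cohomology, no alterations in higher dimension, no almost purity, and no crystalline trace map or Poincar\'e duality. It does not assume any result of \cite{Bh1} or \cite{Bh2}.

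\subsection{Earlier work}\label{ss:history}
The conjecture $C_\st$ was proved by Tsuji \cite{Ts}, Faltings \cite{Fa} and Nizio\l{} \cite{Ni2} before \cite{Be2,Bh1}. Later proofs, which also cover formal schemes, rely on perfectoid methods \cite{CN1,BMS,CK}; see \cite{CN2} for a survey. The closest proofs to ours are \cite{Be2,Bh1}. The first of these is rational but treats all varieties, which we do not.

Several ingredients are borrowed. Obtaining the period map by sheafification is Beilinson's idea. Evaluation on Fontaine's thickening goes back to Fontaine--Messing \cite{FM}, and appears with log structures in \cite{Ka3,Ts,Fa}. Proposition \ref{prop:rz} is a valuative form of the theorem of \cite{Bh2}, and the use of Jacobians in its proof comes from there; a stronger result of Bhatt--Lurie is explained in \cite{Bh3}. The logarithmic modification of the diagonal is used in \cite{Fa}. Lemma \ref{lem:blowup}(1) is the familiar blow-up formula (compare \cite[\S9.4]{BL}). Getting duality from the class of the diagonal is also a known method; see \cite{Ta}. What is offered here is the combination (1)--(3), and the removal of machinery that it allows.

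\subsection{Outline}
The geometric input is proved in \S\ref{sec:rz}, and the Poincar\'e lemma in \S\ref{sec:site}. We construct $\rho$ in \S\ref{sec:map} and the class of the diagonal in \S\ref{sec:diag}, and finish in \S\ref{sec:main}. The independent \S\ref{sec:lci} gives a short proof of the comparison between derived de Rham and crystalline cohomology from \cite{Bh1}, which the main argument bypasses.

\subsection{Notation and conventions}\label{ss:notation}
Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ and $K_0=W[1/p]$, and let $K/K_0$ be finite and totally ramified with uniformiser $\pi$. Write $\Ob=\calO_{\overline K}$, and $G_K$ for the Galois group. A subscript $n$ means reduction modulo $p^n$. Limits and tensor products of complexes are derived, and presheaves of complexes take values in the derived $\infty$-category.

For a ring $A$, put $A^\flat=\lim_{a\mapsto a^p}A/p$. A compatible system $a^\flat$ of $p$-power roots of $a\in A$ defines an element of $A^\flat$. Fix such systems $p^\flat$ and $\pi^\flat$ in $\Ob$. Fix also a generator $\epsilon$ of $\Z_p(1)$, and use it to trivialise Tate twists. Put $\Ainf=W(\Ob^\flat)$, $\xi=p-[p^\flat]$ and $\beta=\log[\epsilon]\in A_\crys$. We write
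\[ \Lambda=\widehat{A_\st}=A_\crys\langle y-1\rangle^\wedge,\qquad \sigma(y)=\frac{[\pi^\flat]}{\sigma[\pi^\flat]}\,y\quad(\sigma\in G_K),\qquad \varphi(y)=y^p,\qquad N=y\frac{d}{dy}. \]
It carries the pd-filtration, the quotients $\Lambda/\Fil^r$ are $p$-torsion free, and $\Lambda_n/\Fil^1=\Ob_n$. Let $R$ be the $p$-completed pd-envelope of $W[x]\to\calO_K$, $x\mapsto\pi$. It is a local ring. Give it the log structure generated by $x$, with $\varphi(x)=x^p$ and $N=x\,d/dx$. The map $R\to\Lambda$, $x\mapsto[\pi^\flat]y$, respects all these structures.

Let $\calV$ be the category of proper, flat, log smooth, fine and saturated log schemes over $(\Spec\calO_K,\pi^{\mathbf N})$ whose log structure is defined in the Zariski topology and is trivial on the generic fibre. As in \cite{Bh1}, a proper flat $\calO_K$-scheme is \emph{semistable} if it is regular and its special fibre is a reduced simple normal crossings divisor. This divisor makes it an object of $\calV$. For $Z\in\calV$ put
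\[ \Cr_n(Z)=\RG_\crys(Z_n/R_n),\qquad \Cr(Z)=\RG_\crys(Z/R)=\lim_n\Cr_n(Z),\qquad \Et(Z)=\RG_\et(Z_{\overline K},\Z_p)\otimes\Lambda. \]
The crystalline complexes are filtered by the divided powers of the crystalline ideal sheaf. We use two foundational facts about them.
\begin{enumerate}
\item[(C1)] Log crystalline cohomology, with its filtration, is computed by the log de Rham complex of the pd-envelope in a log smooth embedding, or in a simplicial system of such embeddings of an open cover \cite[Theorem 6.4]{Ka1}, \cite[\S2]{HK}. Affine opens of $Z_n$ have flat log smooth lifts to $R_n$. Computing with these gives base change, the K\"unneth formula modulo $p^n$, and the projective bundle formula. The last defines higher Chern classes from $c_1$.
\item[(C2)] If $\calX$ is semistable, then $\Cr(\calX)$ is a perfect complex of $R$-modules. This is the finiteness theorem for proper log smooth maps of Cartier type; see \cite[\S1.11]{Be2}.
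\end{enumerate}

\section{Coherent cohomology of Riemann--Zariski spaces}\label{sec:rz}

Let $V$ be a valuation ring whose fraction field $L$ is algebraically closed of characteristic $0$. Let $F/L$ be an algebraically closed extension of finite transcendence degree. A \emph{model} is a reduced irreducible proper $V$-scheme $Y$ with a dominant $V$-map $\Spec F\to Y$. Models are flat, hence finitely presented, and they form a cofiltered system. Their limit is the Riemann--Zariski space $\RZ(F/V)$. Its points are the valuation rings of $F$ containing $V$, and these are also its local rings. Cohomology commutes with cofiltered limits of spectral spaces, so
\begin{equation}\label{eq:colim}
H^i(\RZ(F/V),\calO/p)=\operatorname{colim}_Y H^i(Y,\calO/p).
\end{equation}

\begin{proposition}\label{prop:rz}
The map $V/p\to\RG(\RZ(F/V),\calO/p)$ is an isomorphism.
\end{proposition}
\begin{proof}
We use induction on the transcendence degree $e$ of $F/L$. If $e=0$, the space is $\Spec V$.

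Suppose $e=1$. Every model is dominated by one whose generic fibre is a smooth curve. By the semistable reduction theorem in the form \cite[Theorem 1.5]{Te}, after an alteration of the base such a relative curve has a modification with the same generic fibre and with nodal geometric fibres. Every alteration of $\Spec V$ has a section. So nodal models $\calC$ with smooth generic fibre are cofinal.

For such $\calC$ we have $H^0(\calC,\calO)=V$ and $H^i(\calC,\calO)=0$ for $i\geq2$. Moreover $\Pic^0_{\calC/V}$ is a semiabelian scheme, whose Lie algebra is the free module $H^1(\calC,\calO)$ \cite[9.4/1, 8.4/1]{BLR}. It therefore suffices to show that the torsion free module $\operatorname{colim}H^1(\calC,\calO)$ is $p$-divisible.

Represent each $p$-torsion point of the Jacobian of $\calC_L$ by a divisor $E$, and write $pE=\operatorname{div}(f)$. Choose a nodal model $g:\calC'\to\calC$ whose function field contains $p$-th roots of these finitely many $f$. On generic fibres, $g^*:\Pic^0_{\calC/V}\to\Pic^0_{\calC'/V}$ kills the $p$-torsion, so it equals $pu$ for a homomorphism $u$. Over a noetherian normal base, a homomorphism of semiabelian schemes on a dense open extends uniquely \cite[I.2.7]{FC}. This applies to $u$, because $V$ is a filtered union of finitely generated normal subrings. Hence $g^*=pu$ over $V$. On Lie algebras this says that $g^*H^1(\calC,\calO)\subset pH^1(\calC',\calO)$, as required.

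If $e>1$, choose an algebraically closed intermediate field $L'$ such that $F/L'$ has transcendence degree $1$. Restriction of valuations is a spectral map $r:\RZ(F/V)\to\RZ(L'/V)$. The stalk of $\mathrm Rr_*(\calO/p)$ at a point $V'$ is the cohomology of the preimage of the set of generisations of $V'$. These generisations are the valuation rings containing $V'$, so the preimage is $\RZ(F/V')$. By the case $e=1$, the stalk is $V'/p$. Thus $\mathrm Rr_*(\calO/p)=\calO/p$, and induction applies.
\end{proof}

\section{The site of proper covers and the Poincar\'e lemma}\label{sec:site}

\subsection{The site}
We need a site large enough to contain covers with all $p$-th roots.

\begin{definition}
Let $\calP$ be the category of flat $\Ob$-schemes that admit an integral morphism to a proper $\Ob$-scheme. (We bound cardinalities by a sufficiently large strong limit cardinal.) A \emph{cover} is a finite jointly surjective family. Write $Y_\eta$ for the generic fibre of $Y\in\calP$.
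\end{definition}

The fibre product in $\calP$ is the closure of the generic fibre in the usual one. Morphisms in $\calP$ are closed, so surjectivity can be tested on generic fibres. Hence covers are stable under base change.

\begin{lemma}\label{lem:const}
Let $M$ be a torsion abelian group. The following maps of presheaves in $Y\in\calP$ become isomorphisms after sheafification:
\[ \Ob/p\to\RG(Y,\calO/p),\qquad M\to\RG_\Zar(Y,M)\to\RG_\et(Y_\eta,M). \]
Moreover, $\RG_\calP(Y,M)\simeq\RG_\et(Y_\eta,M)$.
\end{lemma}
\begin{proof}
The constants inject into each $H^0$ when $Y$ is nonempty. So we must show that, on a cover, every class of degree $0$ becomes constant and every class of positive degree vanishes. An integral algebra is the union of its finite subalgebras. Thus $Y$ is a limit of proper flat $\Ob$-schemes along finite maps, and any class comes from one of them. Passing to irreducible components, we may assume that $Y$ is a model of an algebraic closure $F$ of its function field.

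For $\calO/p$, now apply Proposition \ref{prop:rz} and \eqref{eq:colim}. For $M$, use the normalisation of $Y$ in $F$. It is irreducible and its local rings are strictly henselian, and the same holds for its generic fibre. On such schemes \'etale and Zariski cohomology agree, and constant Zariski sheaves are flasque.

For the last claim we need $\RG_\et(Y_\eta,M)$ to satisfy descent for covers. A surjection $Y'\to Y$ in $\calP$ is an integral map followed by a proper one, so it is a limit of proper surjections along finite maps. The claim follows by passage to the limit from cohomological descent for proper surjections \cite[V$^{\mathrm{bis}}$, 4.3.2]{SGA4}.
\end{proof}

\begin{definition}
A flat $\Ob$-algebra $A$ is \emph{good} if it is integrally closed in $A[1/p]$ and every element of $A$ is a $p$-th power. Localisations of good algebras are good. An object of $\calP$ is \emph{good} if it has an open cover by spectra of good algebras.
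\end{definition}

\begin{lemma}\label{lem:good}
Every $Y\in\calP$ has a cover by a good object.
\end{lemma}
\begin{proof}
Let $B$ be the product of algebraic closures of all residue fields of $Y_\eta$. Partitioning the points among finitely many affine opens gives a surjection $\Spec B\to Y_\eta$. Let $Y'$ be the normalisation of $Y$ in $\Spec B$. Then $Y'\to Y$ is integral and surjective. The preimage in $\Spec B$ of an affine open $\Spec A\subset Y$ is quasi-compact and open, hence is the spectrum of a subproduct $B'$ of $B$. The integral closure of $A$ in $B'$ is good, since every element of $B'$ is a $p$-th power.
\end{proof}

By the comparison lemma \cite[III, 4.1]{SGA4}, the good objects define the same topos as $\calP$. So a presheaf $G$ of complexes in degrees $\geq0$ on the good objects has a sheafification $G^\sharp$ on $\calP$. For each $Z\in\calP$ there is a natural map
\begin{equation}\label{eq:unit}
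\lim_{Y\to Z}G(Y)\longrightarrow\lim_{Y\to Z}\RG_\calP(Y,G^\sharp)=\RG_\calP(Z,G^\sharp).
\end{equation}
Here and below, such limits run over the good objects $Y$ mapping to $Z$.

\subsection{The Poincar\'e lemma}
Let $\theta:W(A^\flat)\to A/p^n$ be Fontaine's map. It lifts the projection $A^\flat\to A/p$ and sends $[a^\flat]$ to $a$. The following computation is standard.

\begin{lemma}\label{lem:flat}
If $A$ is good, then $W(A^\flat)/p^n$ is flat over $\Ainf/p^n$, and $\theta$ induces $W(A^\flat)/(\xi,p^n)\simeq A/p^n$.
\end{lemma}
\begin{proof}
Goodness gives exact sequences
\[ 0\to A/p^{1-1/p^m}\xrightarrow{\ p^{1/p^m}\ }A/p\xrightarrow{\ a\mapsto a^{p^m}\ }A/p\to0. \]
Take the limit over $m$, using Frobenius on the first two terms and the identity on the third. The transition maps on the left are surjective and factor through $A/p$. We obtain
\[ 0\to A^\flat\xrightarrow{\ p^\flat\ }A^\flat\to A/p\to0. \]
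So $A^\flat$ is torsion free, hence flat, over the rank one valuation ring $\Ob^\flat$. This proves both claims for $n=1$. They follow for all $n$, since $W(A^\flat)/p^n$, $\Ainf/p^n$ and $A/p^n$ are flat over $\Z/p^n$.
\end{proof}

\begin{construction}
Let $M$ be an $\Ainf$-module killed by a power of $(p,\xi)$. For good $A$ put
\[ \bbA_M(A)=W(A^\flat)\otimes_{\Ainf}M. \]
By Lemma \ref{lem:flat} this is exact in $M$, and it equals $A/p\otimes_{\Ob/p}M$ if $(p,\xi)M=0$. By induction from that case, $\bbA_M(A[1/f])=\bbA_M(A)[1/[f^\flat]]$ for $f\in A$. So $\bbA_M$ defines a Zariski sheaf on every good $Y$.
\end{construction}

\begin{theorem}[Poincar\'e lemma]\label{thm:poincare}
The map $M\to\RG(Y,\bbA_M)$ of presheaves on the good objects becomes an isomorphism after sheafification.
\end{theorem}
\begin{proof}
By exactness we may assume $(p,\xi)M=0$. By the projection formula, the map is then obtained from $\Ob/p\to\RG(Y,\calO/p)$ by applying $-\otimes^{\mathrm L}_{\Ob/p}M$. This operation commutes with sheafification, so Lemma \ref{lem:const} applies.
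\end{proof}

Combining \eqref{eq:unit}, Theorem \ref{thm:poincare} and Lemma \ref{lem:const}, we obtain for $Z\in\calP$ a map
\begin{equation}\label{eq:tau}
\tau:\lim_{Y\to Z}\RG(Y,\bbA_M)\longrightarrow\RG_\et(Z_\eta,M).
\end{equation}
It is natural in $Z$ and $M$, and is multiplicative if $M$ is an algebra. It commutes with Frobenius-semilinear and Galois-semilinear maps, because $M\to\bbA_M$ does. By construction, its composite with $\lim\RG_\Zar(Y,M)\to\lim\RG(Y,\bbA_M)$ is restriction to the generic fibre.

\section{The comparison map}\label{sec:map}

Fix $Z\in\calV$ and $n\geq1$. We first turn each good scheme over $Z$ into a log pd-thickening.

\begin{construction}\label{cons:T}
Let $Y\to Z_{\Ob}$ be a map with $Y$ good. Give $Y$ the fine log structure $\alpha:M_Y\to\calO_Y$ pulled back from $Z$. Since $\xi$ has divided powers, it is nilpotent in $\Lambda_n$. By Lemma \ref{lem:flat}, $\bbA_{\Lambda_n}$ is the structure sheaf of a flat $\Lambda_n$-scheme $T$, in which the ideal $J=\Fil^1\Lambda_n\cdot\calO_T$ defines $Y_n$. Divided powers extend along flat maps. So $T$ is a pd-thickening of $Y_n$, compatible with the divided powers on $p$, and $J^{[r]}=\bbA_{\Fil^r\Lambda_n}$.

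Let $M^\flat$ be the sheaf of pairs $(m,a^\flat)$, where $m\in M_Y$ and $a^\flat$ is a compatible system of $p$-power roots of $\alpha(m)$. Give $T$ the log structure associated with
\[ M^\flat\to\calO_T,\qquad (m,a^\flat)\mapsto[a^\flat]. \]
Every $m$ lifts locally to $M^\flat$. As $\alpha(m)$ is invertible in $\calO_Y[1/p]$, two lifts differ by a system of roots of unity in $\calO_Y[1/p]$, and these lie in $\calO_Y^\times$. It follows that $M^\flat$ is integral and that $M^\flat/(M^\flat)^\times=M_Y/\calO_Y^\times$. Hence $Y_n\to T$ is an exact closed immersion.

The log structure on $T$ is fine. Indeed, a local chart $Q\to M_Y$ with $Q^{\mathrm{gp}}$ free lifts to $M^\flat$: choose roots in $\calO_Y[1/p]^\times$ on a basis of $Q^{\mathrm{gp}}$, and use that $\calO_Y$ is integrally closed in $\calO_Y[1/p]$.

Finally, $x\mapsto y\cdot(\pi,\pi^\flat)$ makes $T$ a log pd-thickening of $Y_n$ over $R_n$. It is functorial in $Y$ and $Z$.
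\end{construction}

\begin{construction}
Pullback to $Y_n$, followed by evaluation on $T$, gives maps
\[ \Cr_n(Z)\to\RG_\crys(Y_n/R_n)\to\RG(T,\calO_T)=\RG(Y,\bbA_{\Lambda_n}) \]
that are functorial in $Y$. Define $\rho_n$ to be the composite
\[ \Cr_n(Z)\longrightarrow\lim_{Y\to Z_{\Ob}}\RG(Y,\bbA_{\Lambda_n})\xrightarrow{\ \tau\ }\RG_\et(Z_{\overline K},\Lambda_n). \]
Since $\RG_\et(Z_{\overline K},\Z_p)$ is perfect, the limit over $n$ is a map of $R$-algebras $\rho:\Cr(Z)\to\Et(Z)$. It is natural in $Z\in\calV$. We also write $\rho$ for its $\Lambda$-linear extension.
\end{construction}

\begin{proposition}\label{prop:structures}
The map $\rho$ respects filtrations and commutes with $G_K$, $\varphi$ and $N$.
\end{proposition}
\begin{proof}
By the naturality of \eqref{eq:tau}, it suffices to realise each structure on $T$. For filtrations, use $J^{[r]}=\bbA_{\Fil^r\Lambda_n}$. The group $G_K$ acts on all the data by transport of structure, and it fixes the section $y\cdot(\pi,\pi^\flat)$ by the formula for $\sigma(y)$.

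The Frobenius of $\Cr_n(Z)=\RG_\crys(Z_1/R_n)$ comes from the absolute Frobenius of $Z_1$. Now $T$ is also a pd-thickening of $Y_1$. The map $\varphi\otimes\varphi$ on $\calO_T$ and the $p$-th power map on $M^\flat$ define an endomorphism of $T$. It lifts the absolute Frobenius of $Y_1$ and lies over $\varphi$ on $R_n$. So evaluation commutes with $\varphi$.

For $N$, adjoin an element $\nu$ with $\nu^2=0$ to the pd-ideals of $R_n$, $\Lambda_n$ and $\calO_T$, with vanishing higher divided powers. By the definition of the Gauss--Manin connection, the automorphism $x\mapsto(1+\nu)x$ of $R_n[\nu]$ acts on $\RG_\crys(Z_n/R_n[\nu])=\Cr_n(Z)[\nu]$ as $1+\nu N$. It lifts to the automorphism $y\mapsto(1+\nu)y$ of $T[\nu]$, which fixes $Y_n$ and $M^\flat$. This lift is induced by $1+\nu N$ on $\Lambda_n[\nu]$. So evaluation commutes with $N$.
\end{proof}

\begin{proposition}\label{prop:chern}
For a vector bundle $\mathcal E$ on $Z\in\calV$, one has $\rho(c_i^\crys(\mathcal E))=\beta^ic_i^\et(\mathcal E)$.
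\end{proposition}
\begin{proof}
The flag bundle of $\mathcal E$ lies in $\calV$, and pullback to it is split injective on $\Et$. So it suffices to treat $c_1$ of a line bundle, and we may work modulo $p^n$. On a good $Y$ over $Z$ there is a functorial map of short exact sequences of Zariski sheaves
\[
\begin{array}{ccccccccc}
1&\to&\lim_m\mu_{p^m}&\to&\lim_{a\mapsto a^p}\calO_Y^\times&\to&\calO_Y^\times&\to&1\\
&&\downarrow&&\downarrow{\scriptstyle[\,\cdot\,]}&&\downarrow\\
1&\to&1+J&\to&\calO_T^\times&\to&\calO_{Y_n}^\times&\to&1.
\end{array}
\]
By definition, the value of $c_1^\crys$ on $T$ is the boundary map of the lower row followed by $\log:1+J\to\calO_T$. The composite $\lim_m\mu_{p^m}\to\calO_T$ kills $p^n$-th powers. It therefore factors through $\mu_{p^n}$, which is a constant sheaf because $Y$ is good. The resulting map is $\mu_{p^n}\simeq\Z/p^n\xrightarrow{\beta}\Lambda_n\to\calO_T$.

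The pushout of the upper row to $\mu_{p^n}$ is the Kummer sequence. Thus, functorially in $Y$, the value of $c_1^\crys$ is the image of $\beta$ times the Kummer class under $\RG_\Zar(Y,\Lambda_n)\to\RG(Y,\bbA_{\Lambda_n})$. The map $\tau$ sends this to $\beta$ times the Kummer class on the generic fibre, which is $\beta c_1^\et$.
\end{proof}

\section{The class of the diagonal}\label{sec:diag}

Let $\calX$ be semistable with generic fibre $X$ of dimension $d\geq1$. The diagonal of $\calX$ need not be a regular immersion, so we first modify the product.

\begin{lemma}\label{lem:P}
There are $P\in\calV$, a map $(p_1,p_2):P\to\calX\times_{\calO_K}\calX$ that is an isomorphism on generic fibres, and a lift $\Delta:\calX\to P$ of the diagonal, such that:
\begin{enumerate}
\item $p_1$ is strict and smooth near $\Delta(\calX)$;
\item $p_1^*\otimes p_2^*:\Cr(\calX)\otimes_R\Cr(\calX)\to\Cr(P)$ is an isomorphism.
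\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_i$ and $s_i$ be local equations of the $i$-th component of the special fibre on the two factors. Let $P$ be the log blow-up \cite[\S4]{Ni1} of the globally defined monomial ideal $\prod_i(t_i,s_i)$. It is proper and log \'etale over the product, and is universal among fine saturated log schemes on which this monoid ideal becomes invertible. The ideal is invertible on the diagonal, which gives $\Delta$.

Consider a point of $\Delta(\calX)$. There each monoid ideal $(t_i,s_i)$ is principal, so $t_i/s_i$ or its inverse lies in $M_P$. This ratio pulls back to a unit under $\Delta$, so it is a unit. Hence $p_1^*$ is surjective on the stalks of $M^{\mathrm{gp}}/\calO^\times$. It has the retraction $\Delta^*$, and both maps preserve the monoids $M/\calO^\times$. So $p_1$ is strict near $\Delta(\calX)$. A strict log smooth map is smooth, which proves (1).

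Locally along its special fibre, $\calX\times\calX$ is strict and smooth over $\calO_K\otimes_{\Z[x]}\Z[Q]$, where $Q=\mathbf N^r\oplus_{\mathbf N}\mathbf N^s$ is formed along the diagonals. The monoid $Q$ is saturated, being defined in $Q^{\mathrm{gp}}$ by $\min a_i+\min b_j\geq0$. In this chart $P$ is pulled back from a normalised monomial blow-up $q:P_0\to\Spec\Z[Q]$. Such toric modifications satisfy $\mathrm Rq_*\calO=\calO$ \cite[Theorem 11.3]{Ka2}. Both schemes are flat over $\Z[x]$, so this equality persists after base change to $R_n$ and after smooth base change.

We thus obtain local lifts to $R_n$ of $P\to\calX\times\calX$ that satisfy $\mathrm Rq_*\calO=\calO$. They are log \'etale, so they also satisfy $\mathrm Rq_*\Omega^j=\Omega^j$ for log differentials. By (C1),
\[ \Cr_n(P)\simeq\Cr_n(\calX\times\calX)\simeq\Cr_n(\calX)\otimes_{R_n}\Cr_n(\calX). \]
Passing to the limit with (C2) gives (2).
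\end{proof}

By (1), $\Delta$ is a regular closed immersion. Let $\calN$ be its normal bundle, of rank $d$. Let $b:B\to P$ be the blow-up along $\Delta$, with exceptional divisor $D$. Then $D$ is the bundle of lines in $\calN$, and $\calO(D)|_D$ is the tautological subbundle. With the log structures pulled back from $P$, both $B$ and $D$ lie in $\calV$. Put $h=c_1^\crys(\calO(D))$. Write $\Cr(P,\Delta)$ and $\Cr(B,D)$ for the fibres of $\Cr(P)\to\Cr(\calX)$ and $\Cr(B)\to\Cr(D)$.

\begin{lemma}\label{lem:blowup}
\begin{enumerate}
\item The map $b^*:\Cr(P,\Delta)\to\Cr(B,D)$ is an isomorphism.
\item Multiplication by $h$ is zero as a map $\Cr(B,D)\to\Cr(B,D)[2]$ in the derived category.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may work modulo $p^n$ and locally on $P$ near $\Delta$. There $(P,\Delta)$ is \'etale over $(U\times\A^d,U\times0)$, with $U\subset\calX$ affine. Lift $U$ and this \'etale map to $R_n$. By (C1) it suffices to prove, for the blow-up of the origin in $\A^d_\Z$, that
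\[ \mathrm Rb_*\ker(\Omega^j_B\to\Omega^j_D)=\ker(\Omega^j_{\A^d}\to\Omega^j_{\{0\}})\qquad(0\leq j\leq d). \]
In the standard charts one sees that $\Omega^1_B(\log D)=(b^*\Omega^1_{\A^d})(D)$. So the kernel on the left is
\[ \Omega^j_B(\log D)(-D)=(b^*\Omega^j_{\A^d})((j-1)D). \]
Now $\mathrm Rb_*\calO(-D)$ is the ideal of the origin. Also $\mathrm Rb_*\calO(mD)=\calO$ for $0\leq m<d$, since $\calO_{\mathbf P^{d-1}}(-m)$ is acyclic for $0<m<d$. This gives the claim.

(2) Let $B'$ be $B$ with its log structure enlarged by $D$. The class $h$ vanishes in $\Cr(B')$. Indeed, the sequence defining $c_1$ maps to the analogous sequence with $M^{\mathrm{gp}}$ in place of $\calO^\times$, and $\calO(D)$ is trivial as an $M_{B'}^{\mathrm{gp}}$-torsor. So it suffices to show that the $\Cr(B)$-module structure on $\Cr(B,D)$ extends to $\Cr(B')$.

Choose a finite affine cover $(U_i)$ of $B$, log smooth formal lifts $\widetilde U_i$ over $R$, and functions $z_i$ on $\widetilde U_i$ lifting equations of $D$. Embed $U_{i_0}\cap\dots\cap U_{i_m}$ in the formal scheme obtained from $\widetilde U_{i_0}\times\dots\times\widetilde U_{i_m}$ by adjoining units $u_a$ with $z_{i_a}=u_az_{i_0}$ for $1\leq a\leq m$. This formal scheme is log smooth over $\widetilde U_{i_0}$, and on it the $z_{i_a}$ define a single divisor $z=0$. We obtain an embedding system for $B$. Restricting to $z=0$ gives one for $D$, and adding $z$ to the log structure gives one for $B'$.

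The pd-envelopes $\mathcal D$ for $B$ are locally pd-polynomial over $\widetilde U_{i_0}$. Those for $D$ are $\mathcal D/z$, and those for $B'$ have the same underlying rings $\mathcal D$. By (C1), $\Cr(B,D)$ is computed by
\[ \ker\big(\Omega^\bullet_{\mathcal D}\to\Omega^\bullet_{\mathcal D/z}\big)=z\,\Omega^\bullet_{\mathcal D}(\log z). \]
This is a differential graded ideal in $\Omega^\bullet_{\mathcal D}(\log z)$, which computes $\Cr(B')$.
\end{proof}

\begin{proposition}\label{prop:delta}
There is a class $\delta\in H^{2d}(\Cr(P))$ such that:
\begin{enumerate}
\item $\rho(\delta)=\beta^d[\Delta_X]$, where $[\Delta_X]$ is the \'etale class of the diagonal of $X$;
\item $\delta\cdot p_1^*=\delta\cdot p_2^*$ as maps $\Cr(\calX)\to\Cr(P)[2d]$ in the derived category.
\end{enumerate}
\end{proposition}
\begin{proof}
Pull $\calN$ back to $B$ along $p_1b$, and set
\[ \kappa=h\sum_{j=0}^{d-1}c_{d-1-j}(\calN)\,(-h)^j\in H^{2d}(\Cr(B)). \]
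On $D$, the relation defining Chern classes reads $\sum_{j=0}^dc_{d-j}(\calN)(-h)^j=0$. Thus $\kappa|_D=c_d(\calN)$ comes from $\calX$. By Lemma \ref{lem:blowup}(1), the sequence
\[ H^{2d}(\Cr(P))\to H^{2d}(\Cr(B))\oplus H^{2d}(\Cr(\calX))\to H^{2d}(\Cr(D)) \]
is exact. So $\kappa=b^*\delta$ for some $\delta$.

Let $i$ be the inclusion of $D$ in $B$. On the smooth generic fibres, the key formula of intersection theory \cite[Proposition 6.7(a)]{Fu} says that
\[ b^*[\Delta_X]=i_*c_{d-1}\big(\calN/\calO(D)|_D\big). \]
By the Whitney and projection formulas, the right side is the polynomial defining $\kappa$, evaluated on \'etale Chern classes. Proposition \ref{prop:chern} now gives $b^*\rho(\delta)=\rho(\kappa)=\beta^db^*[\Delta_X]$. Since $b_*b^*=\id$ in \'etale cohomology, (1) follows.

Since $p_1\Delta=p_2\Delta$, the map $p_1^*-p_2^*$ factors through $\Cr(P,\Delta)$. Under the isomorphism $\Cr(P,\Delta)\simeq\Cr(B,D)$, multiplication by $\delta$ becomes multiplication by $\kappa$. This is zero by Lemma \ref{lem:blowup}(2), because $h$ divides $\kappa$. This proves (2).
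\end{proof}

\section{The semistable comparison theorem}\label{sec:main}

We can now invert $\rho$.

\begin{theorem}\label{thm:main}
Let $\calX$ be semistable with $\calO(\calX)=\calO_K$, and with generic fibre $X$ of dimension $d$. The map
\[ \rho:\Cr(\calX)\otimes_R\widehat{A_\st}\to\RG_\et(X_{\overline K},\Z_p)\otimes_{\Z_p}\widehat{A_\st} \]
is multiplicative and filtered, commutes with $G_K$, $\varphi$ and $N$, and sends $c_i^\crys$ to $\beta^ic_i^\et$. There is a map $\psi$ in the derived category of $\widehat{A_\st}$-modules with $\rho\psi=\beta^d$ and $\psi\rho=\beta^d$.
\end{theorem}
\begin{proof}
By \S\ref{sec:map}, only $\psi$ remains. If $d=0$ then $\rho$ is the identity of $\Lambda$, so assume $d\geq1$. Put $C=\Cr(\calX)\otimes_R\Lambda$ and $E=\Et(\calX)$, and let $\Tr:E\to\Lambda[-2d]$ be the \'etale trace. By Lemma \ref{lem:P} and the \'etale K\"unneth formula, the comparison map for $P$ is $\rho\otimes\rho:C\otimes C\to E\otimes E$. Define $\psi$ to be the composite
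\[ E\xrightarrow{\ 1\otimes\id\ }C\otimes E\xrightarrow{\ (\id\otimes\rho)(\delta)\,\cdot\ }C\otimes E[2d]\xrightarrow{\ \id\otimes\Tr\ }C. \]
Then $\rho\psi$ is the action of the correspondence $(\rho\otimes\rho)(\delta)=\beta^d[\Delta_X]$. The diagonal acts as $p_{1*}\Delta_*\Delta^*p_2^*=\id$. Hence $\rho\psi=\beta^d$.

In the other direction, Proposition \ref{prop:delta}(2) gives
\[ \psi\rho=(\id\otimes\Tr\,\rho)\circ(\delta\cdot p_2^*)=(\id\otimes\Tr\,\rho)\circ(\delta\cdot p_1^*). \]
The last map is multiplication by the element $u=(\id\otimes\Tr\,\rho)(\delta)=\psi(1)$ of $H^0(C)$.

We claim that $H^0(C)=\Lambda$. The complex $\Cr(\calX)\otimes_Rk$ is the log de Rham cohomology of $\calX_k$. It lies in degrees $\geq0$, and its $H^0$ is $k$ because $\calX_k$ is geometrically reduced and connected. As $R$ is local, (C2) shows that the cone of $R\to\Cr(\calX)$ is represented by finite free modules in degrees $\geq1$. The claim follows. Therefore $u=\rho(u)=\rho\psi(1)=\beta^d$.
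\end{proof}

The passage to the usual rational statement is standard \cite{Ka3,Ts}, and we include it for completeness. Let $H^i_\HK$ be the Hyodo--Kato cohomology of $\calX_k$, a finite dimensional $K_0$-vector space with $\varphi$ and a nilpotent $N$. The formulation of $C_\st$ rests on the Hyodo--Kato isomorphism \cite[\S5]{HK}, \cite[\S4.4]{Ts}. This is a $(\varphi,N)$-equivariant isomorphism
\[ H^i_\HK\otimes_{K_0}R[1/p]\simeq H^i(\Cr(\calX))[1/p], \]
whose base change along $R\to\calO_K$ identifies $H^i_\HK\otimes_{K_0}K$ with $H^i_\dR(X)$.

\begin{corollary}[$C_\st$ and $C_\crys$]\label{cor:cst}
The map $\rho$ induces an isomorphism
\[ H^i_\HK\otimes_{K_0}B_\st\simeq H^i_\et(X_{\overline K},\Q_p)\otimes_{\Q_p}B_\st \]
that commutes with $G_K$, $\varphi$ and $N$, and identifies the filtrations after extension to $B_\dR$. If $\calX$ is smooth, the same holds with $B_\crys$ in place of $B_\st$.
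\end{corollary}
\begin{proof}
Inverting $\beta$ inverts $p$. So Theorem \ref{thm:main} gives $H^i_\HK\otimes\Lambda[1/\beta]\simeq H^i_\et\otimes\Lambda[1/\beta]$. The kernel of $N$ on $\Lambda[1/\beta]$ is $B_\crys$, and $N(\log y)=1$. Hence the elements killed by a power of $N$ form the ring $B_\crys[\log y]$. This is $B_\st$, with $\log y$ corresponding to $-\log[\pi^\flat]$. Taking the elements killed by a power of $N$ on both sides gives the stated isomorphism. If $\calX$ is smooth, then $N=0$ on $H^i_\HK$, and we take kernels of $N$ instead.

It remains to compare filtrations. The map $\Lambda\to B^+_\dR$ with $y\mapsto\pi/[\pi^\flat]$ is filtered and $G_K$-equivariant. It induces the embedding $B_\st\subset B_\dR$ attached to $\pi$, and its restriction to $R$ factors through $\calO_K$. Base change gives a multiplicative equivariant isomorphism
\[ \rho_\dR:H^*_\dR(X)\otimes_KB_\dR\to H^*_\et\otimes B_\dR. \]

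Fix $r\geq0$. Let $\Lambda'$ be the image of $\calO_K\otimes_W\Lambda$ in the Banach space $B_\dR^+/\Fil^r$, with the induced filtration. It is bounded and is a quotient of a $p$-complete module, so it is $p$-complete. The same holds for each $\Lambda'/\Fil^j$. The filtered map $\Cr(\calX)\to\RG_\et(X_{\overline K},\Z_p)\otimes\Lambda'$ therefore factors through the $p$-completed filtered base change of $\Cr(\calX)$ to $\calO_K$. By (C1), that base change is the log de Rham cohomology of $\calX$ with its Hodge filtration. Since $\Fil^r\Lambda'=0$, we get $\rho_\dR(\Fil^rH^i_\dR)\subset H^i_\et\otimes\Fil^rB_\dR$. Thus $\rho_\dR$ is filtered.

In degree $2d$, it sends a generator of $H^{2d}_\dR(X)$ to a nonzero element of $(\Q_p(-d)\otimes B_\dR)^{G_K}=K\beta^d$. So it is a filtered isomorphism in that degree. The cup product pairings on $H^*_\dR(X)$ and $H^*_\et$ are perfect pairings of filtered spaces. Under them, the inverse of $\rho_\dR$ in degree $i$ is the transpose of $\rho_\dR$ in degree $2d-i$. Hence the inverse is filtered too.
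\end{proof}

\section{A complement on derived de Rham cohomology}\label{sec:lci}

Let $A\to B$ be a map of flat $\Z/p^n$-algebras. Choose a simplicial resolution $Q_\bullet\to B$ by polynomial $A$-algebras, and let $D_m$ be the pd-envelope of $Q_m\to B$. Compatibility with the divided powers on $p$ is automatic, since $B$ is flat. Each de Rham complex $\Omega^\bullet_{Q_m/A}\otimes_{Q_m}D_m$ computes $\RG_\crys(B/A)$. Totalising by direct sums gives a natural map
\begin{equation}\label{eq:lci}
\dR_{B/A}=|\Omega^\bullet_{Q_\bullet/A}|\longrightarrow|\Omega^\bullet_{Q_\bullet/A}\otimes_{Q_\bullet}D_\bullet|\simeq\RG_\crys(B/A).
\end{equation}
The following is \cite[Theorem 3.27]{Bh1}. The proof below combines Illusie's comparison on Hodge graded pieces \cite[VIII.2.2]{Il} with the familiar use of a grading to avoid completions. It needs no Cartier isomorphism.

\begin{theorem}
If $A\to B$ is a local complete intersection, then \eqref{eq:lci} is an isomorphism.
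\end{theorem}
\begin{proof}
Write $B$ as a quotient of a finitely generated polynomial $A$-algebra $A'$, and take $Q_\bullet$ polynomial over $A'$. Filter both sides by the powers of the ideal generated by $\Omega^1_{A'/A}$. The filtration is finite, and its graded pieces are the map \eqref{eq:lci} for $A'\to B$, tensored with $\Omega^i_{A'/A}[-i]$. After replacing $A$ by $A'$ and localising, we may assume that $B=A/(f_1,\dots,f_r)$ for a regular sequence.

First take $A_0=\Z/p^n[x_1,\dots,x_r]$ and $f_i=x_i$. Let $M_\bullet$ be the simplicial cone on $(\Z/p^n)^r$. We may use $Q_\bullet=\mathrm{Sym}(M_\bullet)$, and then $D_\bullet$ is the divided power algebra on $M_\bullet$. Since $M_\bullet$ is contractible, both contract to $\Z/p^n$. The module $\Omega^i_{Q_\bullet/A_0}$ is termwise free, so it is unchanged up to weak equivalence by tensoring with $D_\bullet$. Give $M_\bullet$ weight $1$. In weight $w$, only forms of degree $i\leq w$ occur. Thus \eqref{eq:lci} is an isomorphism in each weight, and $\dR_{(\Z/p^n)/A_0}\simeq\Z/p^n\langle x\rangle$.

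In general, map $A_0$ to $A$ by $x_i\mapsto f_i$. By regularity, the resolution above base changes to a resolution of $B$. It remains to identify $A\otimes^{\mathrm L}_{A_0}\Z/p^n\langle x\rangle$ with the pd-envelope of $A\to B$. A power of $(x)$ kills $\Z/p^n\langle x\rangle$. For a module $M$ killed by $(x)$, the complex $A\otimes^{\mathrm L}_{A_0}M=B\otimes^{\mathrm L}_{\Z/p^n}M$ is discrete. So the tensor product is the ordinary ring $A\langle x\rangle/I$, where $I=(x_i-f_i)_i$.

Let $J$ be the augmentation ideal of $A\langle x\rangle$. The relations among the $f_i$ are generated by the Koszul relations. Hence $I\cap J$ is generated by $IJ$ and the elements $f_jx_i-f_ix_j$. These also lie in $IJ$, being equal to $(f_j-x_j)x_i-(f_i-x_i)x_j$. So $I\cap J=IJ$ is stable under divided powers, and the divided powers on $J$ descend to $A\langle x\rangle/I$. This ring then has the universal property of the pd-envelope.
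\end{proof}

\end{document}
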